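\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{Expl}[definition]{Example}
\newtheorem{rk}[definition]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathfrak K}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\Gh}{\mathcal G}
\newcommand{\Kt}{K^{\mathrm{top}}}

\title{Controlled $K$-theory of maximal Roe algebras \& fibred coarse embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the controlled $K$-theory of the maximal Roe algebra of a bounded geometry space with a fibred coarse embedding into Hilbert space. It is the direct sum of the expected topological part and of the $K$-theory of an algebra of ghost sequences. The maximal controlled coarse Baum-Connes conjecture, asserted by C. Dell'Aiera for all these spaces, holds exactly when the second summand vanishes, which is not always the case. Among these spaces, a coarse disjoint union satisfies the conjecture if and only if it contains no measured expander, whereas a combable space always satisfies it and may contain expanders. We also remove the rescaling constant from the controlled conjecture for \'etale groupoids, and show that the coarse Baum-Connes conjecture is equivalent to its controlled version for all coarse disjoint unions and for all spaces with a fibred coarse embedding.
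\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $X$ is a uniformly discrete metric space of bounded geometry, so that
\[V_r=\sup_{x\in X}|\{y: d(x,y)\le r\}|\]
is finite for all $r$. The locally compact operators of finite propagation on $l^2(X)\otimes l^2(\N)$ form a $*$-algebra. Its reduced and maximal completions are the Roe algebras $C^*(X)$ and $C^*_{\max}(X)$. The coarse Baum-Connes conjecture predicts the bijectivity of
\[\mu_X:\varinjlim_d K_*(P_d(X))\to K_*(C^*(X)),\]
where $P_d(X)$ is the Rips complex.

The groups $K_*^{\eps,r}$ of H. Oyono-Oyono and G. Yu \cite{OY1} are built from elements of propagation at most $r$ which are projections or unitaries up to $\eps$. The \emph{controlled} conjecture of C. Dell'Aiera \cite{D} asks that assembly into these groups be bijective, up to an increase of $d$ and $r$ which does not depend on the class, and up to a rescaling of $\eps$ by a constant $\lambda$ (Definition \ref{conj}). Two main statements about it appear in \cite{D}.
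\begin{itemize}
\item For an \'etale groupoid with compact base, the reduced controlled conjecture with coefficients in $A$ is equivalent, for a universal $\lambda$, to the Baum-Connes conjecture with coefficients in $l^\infty(\N,A\otimes\K)$ \cite[\S3.3]{D}. J. Zhang \cite{Zhang} later proved an analogue for proper metric spaces, in terms of a union of infinitely many copies of the space.
\item A space with a fibred coarse embedding into Hilbert space satisfies the maximal controlled conjecture \cite[\S5.2]{D}. The uncontrolled statement is a theorem of X. Chen, Q. Wang and G. Yu \cite{CWY}, reproved by M. Finn-Sell \cite{FS}.
\end{itemize}

The second statement is false as it stands. The reason is the following (a proof is given in Section \ref{appl}). Take a union of expanders $X_n$ of large girth, and let $p_n$ project onto the constants of $l^2(X_n)$. A single polynomial in the Laplacian approximates each $p_n$, and it does so for the maximal norm too, because the two norms agree on finitely supported operators. If these classes were assembled at a scale independent of $n$, the homotopies could be put side by side in the \emph{reduced} norm. Then $\bigoplus p_n$ would be in the range of $\mu_X$, contrary to \cite{WY}.

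We determine what holds instead. Consider the $C^*$-algebra generated by the bounded sequences $(T_n)$ of compact operators on $l^2(X)\otimes l^2(\N)$ with uniformly bounded propagation. Call a sequence a \emph{ghost} if $\sup_n\|T_n(x,y)\|\to0$ as $(x,y)\to\infty$. Let $\Gh(X)$ be the quotient of the ideal of ghosts by the closure of the sequences supported in a common finite set.

\begin{thm}\label{A}
Suppose that $X$ has a fibred coarse embedding into Hilbert space. For every $\eps\in(0,\frac14)$, the controlled assembly maps give a split exact sequence
\[0\to\varinjlim_d\prod_{\N}K_*(P_d(X))\to\varinjlim_r\prod_{\N}K_*^{\eps,r}(C^*_{\max}(X))\to K_*(\Gh(X))\to0.\]
Controlled injectivity always holds, and controlled surjectivity always holds modulo finitely supported classes. The maximal controlled conjecture holds if and only if $K_*(\Gh(X))=0$, and then it holds with $\lambda=1$.
\end{thm}

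This is proved with arbitrary coefficients in Section \ref{coarse}. The next theorem translates the criterion into geometry. Measured expanders (Definition \ref{me}) include weakly embedded expander graphs.

\begin{thm}\label{B}
If $X$ has a fibred coarse embedding into Hilbert space, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ contains no measured expander;
\item[(ii)] every subspace of $X$ satisfies the maximal controlled conjecture;
\item[(iii)] $X$ satisfies the reduced controlled conjecture;
\item[(iv)] $\mu_X$ is an isomorphism.
\end{enumerate}
If $X$ is a coarse disjoint union of finite spaces, they are also equivalent to:
\begin{enumerate}
\item[(v)] $X$ satisfies the maximal controlled conjecture.
\end{enumerate}
\end{thm}

The hypothesis in the last sentence cannot be removed. We prove (v) for every combable space with a fibred coarse embedding (Theorem \ref{comb}), and give such a space which contains expanders (Example \ref{tel}).

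We also sharpen the first statement of \cite{D}. One can always take $\lambda=1$, and there is a criterion for maximal crossed products as well (Theorem \ref{crit}). For coarse disjoint unions, with no embedding assumed, the enlarged coefficients are unnecessary: the coarse Baum-Connes conjecture implies its controlled version (Theorem \ref{auto}). We do not know whether this implication holds for every space of bounded geometry.

The passage to products goes back to \cite{OY1,OY2}. Finitely supported classes are studied in \cite{OY2}, where the controlled statements for them are proved for coarsely embeddable spaces. The use of ghosts as obstructions comes from \cite{HLS,WY,FSW}, and for coarse disjoint unions the implication (iv)$\Rightarrow$(i) is essentially contained in \cite{BCL,KLVZ,LSZ}. Spaces which satisfy (iv) and have a fibred coarse embedding, but no coarse embedding, appear in \cite{DWY}.

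Section \ref{prod} treats products of filtered algebras and Section \ref{grpd} treats groupoids. Theorem \ref{A} is proved in Section \ref{coarse}. The geometric results, including Theorem \ref{B}, are in Section \ref{appl}.

\subsection{Preliminaries on groupoids}

Our groupoids are \'etale, Hausdorff and $\sigma$-compact, with compact unit space. The letters $E,F$ denote compact symmetric subsets containing the units, and $\nu$ stands for $r$ or $\max$. Coefficient algebras need not be separable. The crossed product $A\rtimes_\nu G$ is filtered by supports, and $\Kt_*(G;A)=\varinjlim_E RK^G_*(P_E(G),A)$. We use two results of \cite[\S3.2, \S3.4]{D}.
\begin{itemize}
\item[(G1)] There are controlled assembly maps
\[\mu^{\eps,E,F}:RK^G_*(P_E(G),A)\to K_*^{\eps,F}(A\rtimes_\nu G),\]
defined when $F$ contains a set depending only on $\eps$ and $E$. They are natural in $A$, compatible with increasing the parameters, and induce the usual assembly map.
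\item[(G2)] For any sequence of $G$-algebras, the coordinate maps induce an isomorphism
\[RK^G_*\big(P_E(G),\textstyle\prod_n A_n\otimes\K\big)\cong\prod_n RK^G_*(P_E(G),A_n).\]
\end{itemize}

\subsection{Coarse geometry}

Let $G=G(X)$ be the coarse groupoid \cite{STY}, and $\partial G$ its restriction to $\beta X\setminus X$. For a $G$-algebra $A$, put
\[A^0=c_0(X)A,\qquad A^\partial=A/A^0.\]
If $B$ is the fibre of $A$ at a point of $X$, then $A^0\cong c_0(X,B)$ is proper, and both of its crossed products equal $\K(l^2X)\otimes B$. We need the following facts.
\begin{itemize}
\item[(C1)] The assembly maps of $X$ with coefficients in a $C^*$-algebra $B$, controlled or not, are those of $G$ with coefficients in $l^\infty(X,B\otimes\K)$ (\cite{STY}, \cite[\S5.1]{D}). For the maximal completion and $B\neq\C$ we take this as the definition.
\item[(C2)] The functor $\Kt_*(G;\cdot)$ commutes with directed unions. It takes every extension to a six-term exact sequence, compatibly with maximal assembly. (The skeleta of $P_E(G)$ reduce this to the ordinary $K$-theory of the algebras $1_UA$, $U\subseteq X$; see \cite{HLS,FSW}.) Assembly is bijective for proper algebras.
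\item[(C3)] If $X$ has a fibred coarse embedding into Hilbert space, in the sense of \cite[Definition 2.1]{CWY}, then $\partial G$ carries a continuous proper function of negative type \cite[Theorem 1]{FS}. By J.-L. Tu's theorem \cite{Tu}, both assembly maps are then bijective whenever $A^0=0$. By (C2), the maximal assembly map is bijective for every $G$-algebra.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%
\section{Controlled $K$-theory of products}\label{prod}

Let $D$ be a filtered $C^*$-algebra. Recall that $K_0^{\eps,F}(D)$ is built from self-adjoint matrices $p$ of support $F$ with $\|p^2-p\|<\eps$, up to stable homotopy. The group $K_1^{\eps,F}(D)$ is built from matrices $u$ of support $F$ with $\|u^*u-1\|<\eps$ and $\|uu^*-1\|<\eps$, up to homotopies with parameters $(3\eps,F^2)$. All structure maps are written $\iota$.

\subsection{Removing the rescaling}

The next lemma uses the classical polynomial iterations converging to a projection and to a unitary.

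\begin{lem}\label{newton}
For $0<\delta\le\eps<\frac14$ there is an integer $k$ such that, for all $D$ and $F$, there is a homomorphism $\tau:K_*^{\eps,F}(D)\to K_*^{\delta,F^k}(D)$ with
\[\iota_{\delta,F^k}^{\eps,F^k}\circ\tau=\iota_{\eps,F}^{\eps,F^k},\qquad \tau\circ\iota_{\delta,F}^{\eps,F}=\iota_{\delta,F}^{\delta,F^k}.\]
\end{lem}

\begin{proof}
Let $f(t)=3t^2-2t^3$ and $v=t-t^2$. Then
\[f(t)-f(t)^2=v^2(3+4v),\qquad f(t)-\tfrac12=(t-\tfrac12)(1+2v).\]
If $|v|\le\eps$, applying $f$ multiplies the defect $|v|$ by at most $\eps(3+4\eps)<1$. It also keeps $t$ on the same side of $\frac12$, so the defect stays at most $|v|$ on the segment from $t$ to $f(t)$. Thus a fixed iterate $f^{\circ j}$ takes $\eps$-projections, and their homotopies, to $\delta$-projections. It fixes $0$ and $1$, and $p$ is joined to $f^{\circ j}(p)$ by a polygonal path along which the defect is at most that of $p$.

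In odd degree use $g(u)=u(1+w/2)$, where $w=1-u^*u$ and $\|w\|<\frac34$. We have $1-g(u)^*g(u)=w^2(3+w)/4$, which has norm at most $\|w\|^2$. On the segment from $u$ to $g(u)$ the defect is $1-(1-w)(1+sw/2)^2$. For scalar $w$ this is monotone in $s\in[0,1]$, so its norm is at most $\|w\|$. All these elements are invertible, so their left and right defects have the same norm. Choose $j$ so large that $g^{\circ j}$ also takes $3\eps$-unitaries to $\delta$-unitaries, and put $k=3^j$.
\end{proof}

\subsection{Controlled products}

For a sequence $\mathbf D=(D_n)$ of filtered algebras, let $\Pi(\mathbf D)$ be the closure of $\bigcup_F\prod_n(D_n\otimes\K)_F$ in $\prod_nD_n\otimes\K$. Products of algebras always consist of bounded sequences.

\begin{prop}\label{limit}
For every $\eps\in(0,\frac14)$, the natural maps
\[K_*(\Pi(\mathbf D))\longleftarrow\varinjlim_FK_*^{\eps,F}(\Pi(\mathbf D))\longrightarrow\varinjlim_F\prod_nK_*^{\eps,F}(D_n)\]
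are isomorphisms.
\end{prop}

\begin{proof}
For small $\eps$, both maps are bijective up to multiplying $\eps$ by a universal constant. For the left one this is the approximation of $K$-theory by controlled $K$-theory, and for the right one it is the controlled product lemma (\cite{OY1,OY2}; see \cite[\S2.1, \S3.4]{D}). By Lemma \ref{newton}, increasing $\eps$ within $(0,\frac14)$ induces isomorphisms on both inductive limits. The result follows.
\end{proof}

For trivial filtrations one recovers $K_*(\prod B_n\otimes\K)=\prod K_*(B_n)$.

%%%%%%%%%%%%%%%%%%%%%%
\section{The controlled conjecture for \'etale groupoids}\label{grpd}

\subsection{The conjecture}

\begin{definition}[\cite{D}]\label{conj}
Fix $G$, $\nu$ and a $G$-algebra $A$. Consider the properties:
\begin{itemize}
\item $QI(E,E',F,\eps)$: the kernel of $\mu^{\eps,E,F}$ maps to zero in $RK_*^G(P_{E'}(G),A)$;
\item $QS(E,F,F',\eps,\eps')$: the range of $\mu^{\eps',E,F'}$ contains the image of $K_*^{\eps,F}(A\rtimes_\nu G)$.
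\end{itemize}
The controlled conjecture holds with rescaling $\lambda\ge1$ if, for all $\eps<\frac1{4\lambda}$, every admissible $(E,F)$ has an $E'$ with $QI(E,E',F,\eps)$, and every $F$ has a pair $(E,F')$ with $QS(E,F,F',\eps,\lambda\eps)$. The two halves are called controlled injectivity and controlled surjectivity. They hold \emph{uniformly} for a family of algebras if the choices can be made independently of the algebra.
\end{definition}

Let $\bA=(A_n)$ be a sequence of $G$-algebras. Put
\[\tilde A=\prod_nA_n\otimes\K,\qquad \Pi_\nu(\bA)=\Pi\big((A_n\rtimes_\nu G)_n\big).\]
The coordinate maps give a filtered homomorphism $\tilde A\rtimes_\nu G\to\Pi_\nu(\bA)$. It is onto: a partition of unity subordinate to finitely many bisections shows that a bounded sequence of sections with a common compact support lies in $C_c(G,\tilde A)$. For $\nu=r$ it is injective, since the conditional expectation onto $\tilde A$ is faithful. For $\nu=\max$ it need not be injective. Composing with the assembly map, we obtain
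\[\mu^\Pi_\nu:\Kt_*(G;\tilde A)\to K_*(\Pi_\nu(\bA)).\]
By (G1), (G2) and Proposition \ref{limit}, for every $\eps\in(0,\frac14)$ this map is identified with
\begin{equation}\label{ident}
\varinjlim\prod_n\mu^{\eps,E,F}:\ \varinjlim_E\prod_nRK^G_*(P_E(G),A_n)\to\varinjlim_F\prod_nK_*^{\eps,F}(A_n\rtimes_\nu G).
\end{equation}

\subsection{Quantitative statements}

The diagonal argument of \cite{OY1,D} now takes the following form.

\begin{lem}\label{diag}
If controlled injectivity (resp. surjectivity) holds uniformly for the $A_n$, with some rescaling, then $\mu_\nu^\Pi$ is injective (resp. onto). Conversely, let $\eps\in(0,\frac14)$.
\begin{itemize}
\item If $\mu^\Pi_\nu$ is injective, every admissible $(E,F)$ has an $E'$ such that $QI(E,E',F,\eps)$ holds for all but finitely many $n$.
\item If $\mu^\Pi_\nu$ is onto, every $F$ has a pair $(E,F')$ such that $QS(E,F,F',\eps,\eps)$ holds for all but finitely many $n$.
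\end{itemize}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{ident}, whose target does not depend on $\eps$. For the converse, take cofinal increasing sequences $E_k,F_k$ such that $\mu^{\eps,E_k,F_k}$ is defined. Suppose that $QI(E,E_k,F,\eps)$ fails for infinitely many $n$, for each $k$. Choose $n_1<n_2<\cdots$ and a counterexample $x_{n_k}$ to the $k$-th property, and put $x_n=0$ for the other indices. Then $(x_n)$ is a nonzero element of the kernel of \eqref{ident}. In the same way, counterexamples $y_{n_k}$ to $QS(E_k,F,F_k,\eps,\eps)$ give an element outside its range.
\end{proof}

Applying the lemma to a constant sequence, we get the following.

\begin{thm}\label{crit}
For every $G$-algebra $A$ and either completion $\nu$, the following are equivalent:
\begin{itemize}
\item the controlled conjecture with coefficients in $A$ holds with some rescaling;
\item it holds with rescaling $1$;
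\item $\mu_\nu^\Pi$ is an isomorphism for the constant sequence $A$.
\end{itemize}
The same is true of injectivity and surjectivity separately. For $\nu=r$, the last condition is the Baum-Connes conjecture with coefficients in $l^\infty(\N,A\otimes\K)$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%
\section{The controlled conjecture for coarse spaces}\label{coarse}

In this section $X$ has a fibred coarse embedding into Hilbert space, and $G=G(X)$.

\subsection{Controlled assembly at infinity}

The idea of the next proof is that $K$-amenability passes to intermediate completions which admit a descent map. For groups this is due to A. Buss, S. Echterhoff and R. Willett \cite{BEW}.

\begin{prop}\label{infty}
If $A_n^0=0$ for all $n$, then $\tilde A\rtimes_{\max}G\to\Pi_{\max}(\bA)$ is an isomorphism in $K$-theory.
\end{prop}

\begin{proof}
We have $\tilde A^0=0$. By (C3), the composite with $\Pi_{\max}(\bA)\to\Pi_r(\bA)=\tilde A\rtimes_rG$ is an isomorphism in $K$-theory. So only surjectivity has to be proved.

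We first pass to a second countable groupoid, as in \cite{STY}. Let $\psi$ be the function of (C3). Choose a countable group $\Lambda$ of bijections of $X$ with bounded displacement, such that each entourage is covered by finitely many of their graphs. The fixed set of $\gamma\in\Lambda$ in $\beta X\setminus X$ is clopen. The characteristic functions of these sets and the functions $\omega\mapsto\psi(\gamma\omega,\omega)$ generate a separable unital $\Lambda$-invariant subalgebra $C(Z)$ of $C(\beta X\setminus X)$. Let $Z_\gamma\subseteq Z$ be the clopen set corresponding to the fixed set of $\gamma$. Let $H$ be the quotient of $\Lambda\times Z$ in which $(\gamma,z)=(\gamma',z)$ when $z\in Z_{\gamma^{-1}\gamma'}$.

Then $H$ is a second countable Hausdorff \'etale groupoid, and $\partial G=(\beta X\setminus X)\rtimes H$. Hence crossed products by $\partial G$ are crossed products by $H$. The function $\psi$ descends to a continuous proper function of negative type on $H$. By \cite{Tu}, there are a proper $H$-algebra $\mathcal P$ and classes
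\[\eta\in KK^H(C(Z),\mathcal P),\quad\alpha\in KK^H(\mathcal P,C(Z)),\qquad\eta\otimes_{\mathcal P}\alpha=1.\]

Let $S\subseteq\tilde A$ be a separable $H$-subalgebra. Write $S_{\max}=S\rtimes_{\max}H$, and let $S_\Pi$ be its image in $\Pi_{\max}(\bA)$. There are surjections
\[S_{\max}\xrightarrow{\ q\ }S_\Pi\longrightarrow S\rtimes_rH.\]
Every class of $K_*(\Pi_{\max}(\bA))$ comes from some $S_\Pi$, so it suffices to show that $q_*$ is onto.

Let $(\mathcal M,T)$ be a cycle for $KK^H(C(Z),C(Z))$. Tensoring with $S$ over $C(Z)$ and applying maximal descent \cite{LeGall} gives a Kasparov $(S_{\max},S_{\max})$-cycle on a module $\mathcal M_{\max}$. Put $\mathcal M_\Pi=\mathcal M_{\max}\otimes_qS_\Pi$. We claim that the left action on $\mathcal M_\Pi$ factors through $q$.

Indeed, the maps $S_\Pi\to(A_n\otimes\K)\rtimes_{\max}H$ are jointly injective. So the norm of an adjointable operator on $\mathcal M_\Pi$ is the supremum of its norms on the modules induced along these maps. The $n$-th induced module is a submodule of the maximal descent of $\mathcal M\otimes_{C(Z)}(A_n\otimes\K)$. An element $f\in C_c(H,S)$ acts there through its $n$-th coordinate $f_n$. Its norm on $\mathcal M_\Pi$ is therefore at most $\sup_n\|f_n\|_{\max}=\|q(f)\|$, as claimed.

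The same estimate holds along homotopies. We thus obtain a well-defined map
\[j_\Pi:KK^H(C(Z),C(Z))\to KK(S_\Pi,S_\Pi),\qquad j_\Pi(1)=1.\]
Now represent $1=\eta\otimes_{\mathcal P}\alpha$ on $\mathcal M=\mathcal M'\otimes_{\mathcal P}\mathcal M''$. Then $\mathcal M_{\max}$ is the interior tensor product of the two descended modules over $(\mathcal P\otimes_{C(Z)}S)\rtimes_{\max}H$. By properness, this algebra is also the reduced crossed product. So the first factor is a reduced descent, and the left action on $\mathcal M_{\max}$ factors through $S\rtimes_rH$, hence through $S_\Pi$. The cycle on $\mathcal M_{\max}$ therefore defines $\theta\in KK(S_\Pi,S_{\max})$, and $\theta\otimes[q]=j_\Pi(1)=1$. Thus $q_*$ is onto.
\end{proof}

\begin{lem}\label{exact}
For every sequence $\bA$ of $G$-algebras, with $\bA^0=(A_n^0)$ and $\bA^\partial=(A_n^\partial)$, the sequence
\[0\to\Pi_{\max}(\bA^0)\to\Pi_{\max}(\bA)\to\Pi_{\max}(\bA^\partial)\to0\]
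is exact.
\end{lem}

\begin{proof}
The first map is injective in each coordinate. The second is onto because $\tilde A\to\prod A_n^\partial\otimes\K$ is onto. Let $T=(T_n)$ be in its kernel and let $\delta>0$. Choose $T'$ of uniformly bounded propagation with $\|T-T'\|\le\delta$. Each $T_n$ lies in $(A_n^0\rtimes G)\otimes\K$, so there are finite sets $S_n\subseteq X$ with $\|T_n-1_{S_n}T_n1_{S_n}\|\le\delta$. Then $(1_{S_n}T'_n1_{S_n})$ lies in $\Pi_{\max}(\bA^0)$ and is within $2\delta$ of $T$.
\end{proof}

\subsection{Ghost sequences}

Let $\bB=(B_n)$ be a sequence of $C^*$-algebras. Put
\[C(\bB)=\prod_nc_0(X,B_n\otimes\K),\qquad L(\bB)=\Pi\big((\K(l^2X)\otimes B_n)_n\big)=C(\bB)\rtimes_rG.\]
We abbreviate these to $C$ and $L$. The algebra $L$ has two ideals $J\subseteq I$:
\begin{align*}
J&=C^0\rtimes G=\K(l^2X)\otimes\textstyle\prod_n(B_n\otimes\K),\\
I&=\ker(L\to C^\partial\rtimes_rG)=\{T\in L:\textstyle\sup_n\|T_n(x,y)\|\to0\text{ as }(x,y)\to\infty\}.
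\end{align*}
The second description of $I$ holds because elements of a reduced crossed product are determined by their coefficients, and entries far from the diagonal are uniformly small.

\begin{definition}
We set $\Gh(X,\bB)=I/J$. For a constant sequence we write $\Gh(X,B)$, so that $\Gh(X)=\Gh(X,\C)$.
\end{definition}

The coordinate maps give $K_*(I)\to\prod K_*(B_n)$, and the composite with $K_*(J)\to K_*(I)$ is bijective. If $\kappa_*$ denotes the kernel of the former map, it follows that
\begin{equation}\label{kappa}
K_*(I)=K_*(J)\oplus\kappa_*,\qquad\kappa_*\cong K_*(\Gh(X,\bB)).
\end{equation}

\begin{thm}\label{formula}
Let $\bA$ be a sequence of $G$-algebras, and let $B_n$ be the fibre of $A_n$ at a point of $X$. Then $\mu^\Pi_{\max}$ and the inclusion $I\subseteq\Pi_{\max}(\bA)$ induce an isomorphism
\[\Kt_*(G;\tilde A)\oplus K_*(\Gh(X,\bB))\cong K_*(\Pi_{\max}(\bA)).\]
\end{thm}

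\begin{proof}
Consider a morphism from an extension $0\to U\to W\to Q\to0$ to an extension $0\to U'\to W'\to Q'\to0$, such that $K_*(Q)\to K_*(Q')$ is bijective. The two six-term sequences combine into an exact sequence
\[\cdots\to K_*(U)\to K_*(U')\oplus K_*(W)\to K_*(W')\to K_{*-1}(U)\to\cdots.\]
Consequently, if $K_*(U)\to K_*(U')$ is injective with complement $\kappa_*$, then $K_*(W)\oplus\kappa_*\to K_*(W')$ is an isomorphism.

Apply this first to
\[\begin{array}{ccccccccc}
0&\to&J&\to&C\rtimes_{\max}G&\to&C^\partial\rtimes_{\max}G&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&I&\to&L&\to&C^\partial\rtimes_rG&\to&0.
\end{array}\]
By (C3) and \eqref{kappa}, we get
\begin{equation}\label{L}
K_*(L)=K_*(C\rtimes_{\max}G)\oplus\kappa_*.
\end{equation}
Next, $\Pi_{\max}(\bA^0)=L$, so Lemma \ref{exact} gives
\[\begin{array}{ccccccccc}
0&\to&C\rtimes_{\max}G&\to&\tilde A\rtimes_{\max}G&\to&(\prod A_n^\partial\otimes\K)\rtimes_{\max}G&\to&0\\
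&&\downarrow&&\downarrow&&\downarrow\\
0&\to&L&\to&\Pi_{\max}(\bA)&\to&\Pi_{\max}(\bA^\partial)&\to&0.
\end{array}\]
By Proposition \ref{infty} and \eqref{L}, we get $K_*(\Pi_{\max}(\bA))=K_*(\tilde A\rtimes_{\max}G)\oplus\kappa_*$. The first summand is $\Kt_*(G;\tilde A)$ by (C3).
\end{proof}

\begin{cor}\label{criterion}
Let $B$ be a $C^*$-algebra, and consider the maximal controlled assembly maps of $X$ with coefficients in $B$.
\begin{enumerate}
\item[(a)] Controlled injectivity holds with rescaling $1$.
\item[(b)] For all $\eps\in(0,\frac14)$ and $F$ there are $E,F'$ with the following property. Each class of $K_*^{\eps,F}(C^*_{\max}(X,B))$ becomes, at scale $(\eps,F')$, the sum of a class in the range of $\mu^{\eps,E,F'}$ and a class coming from $K_*^{\eps,F'}(\K(l^2X)\otimes B\otimes\K)$.
\item[(c)] The maximal controlled conjecture holds if and only if $K_*(\Gh(X,B))=0$. This is also equivalent to the reduced Baum-Connes conjecture for $G$ with coefficients in $l^\infty(\N,c_0(X,B\otimes\K))$.
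\end{enumerate}
\end{cor}

\begin{proof}
Take $A_n=l^\infty(X,B\otimes\K)$. Parts (a) and (c) follow from Theorems \ref{crit} and \ref{formula}, together with \eqref{L}. Suppose that (b) fails. As in Lemma \ref{diag}, choose a counterexample $y_k$ for each $(E_k,F_k)$. The class of $(y_k)$ in $K_*(\Pi_{\max}(\bA))$ is then not the sum of an assembled class and a class from $K_*(L)$. This contradicts Theorem \ref{formula}.
\end{proof}

In view of \eqref{ident} and (C1), this proves Theorem \ref{A}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to Coarse Geometry}\label{appl}

\subsection{Coarse disjoint unions}

No embedding is assumed in this subsection. We call $X$ a \emph{coarse disjoint union} if it is partitioned into finite sets $X_i$ with $d(X_i,X\setminus X_i)\to\infty$.

\begin{rk}\label{corner}
The $G$-algebra $l^\infty(\N\times X,B\otimes\K)$ is the corner cut out by $1\otimes e_{00}$ in each of
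\[l^\infty(\N,l^\infty(X,B\otimes\K)\otimes\K)\quad\text{and}\quad l^\infty(X,l^\infty(\N,B\otimes\K)\otimes\K).\]
This corner is invariant and full. Indeed, let $W$ be an isometry of $l^2(\N)\otimes l^2(\N)$ onto $l^2(\N)\otimes e_0$. Left multiplication by $W$ preserves both algebras, and $a^*a=(Wa)^*(1\otimes e_{00})(Wa)$. So the Baum-Connes conjectures with these three coefficient algebras are equivalent.
\end{rk}

\begin{thm}\label{auto}
For a coarse disjoint union $X$ and a $C^*$-algebra $B$, the following are equivalent:
\begin{enumerate}
\item[(a)] the coarse Baum-Connes conjecture with coefficients in $B$;
\item[(b)] the reduced controlled conjecture with coefficients in $B$;
\item[(c)] the reduced Baum-Connes conjecture for $G$ with coefficients in $l^\infty(\N,c_0(X,B\otimes\K))$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G'\subseteq G$ be the coarse groupoid of the entourages contained in $\bigsqcup X_i\times X_i$. It is an open subgroupoid, it satisfies (C2), and its restriction to $X$ is proper. Each entourage of $X$ has only finitely many points outside $\bigsqcup X_i\times X_i$, so $G'$ has the same boundary $\partial G$.

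For any $G$-algebra $A$, the map
\[(A\rtimes_rG')/(A^0\rtimes G')\to(A\rtimes_rG)/(A^0\rtimes G)\]
is therefore onto. It is isometric, since both quotient norms are $\lim_k\|(1-1_{X_0\cup\dots\cup X_k})T\|$. By the five lemma, the reduced conjectures for $(G,A)$ and $(G',A)$ are each equivalent to the bijectivity of the same map, from $\Kt_*(\partial G;A^\partial)$ to the $K$-theory of this quotient. So we may work with $G'$.

Each $A_i=C(X_i,B)$ is a $G'$-algebra. For $\Sigma\subseteq\N^2$, put
\[Q_\Sigma=\prod_{(n,i)\in\Sigma}A_i\otimes\K.\]
The three statements are the reduced conjectures for $G'$ with the following coefficients:
\begin{itemize}
\item for (a), $Q_{\mathrm{diag}}$, where $\mathrm{diag}$ is the diagonal of $\N^2$;
\item for (b), $Q_{\N^2}$, by Theorem \ref{crit} and Remark \ref{corner};
\item for (c), the closure of the directed union of those $Q_\Sigma$ for which every $\{i:(n,i)\in\Sigma\}$ is finite.
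\end{itemize}
The first algebra is an invariant direct summand of the other two. Hence (b) and (c) each imply (a).

Assume (a). By Lemma \ref{diag}, at each given scale the properties $QI$ and $QS$ hold with the same parameters for all but finitely many $A_i$. Each single $A_i$ satisfies the controlled conjecture by Theorem \ref{crit}, because $l^\infty(\N,A_i\otimes\K)$ is a proper $G'$-algebra. Enlarging the parameters, we see that the controlled conjecture holds uniformly for all the $A_i$. Uniformity is not affected by repeating algebras, so Lemma \ref{diag} gives the conjecture for every $Q_\Sigma$. This proves (b), and (c) follows by passing to the directed union.
\end{proof}

The reduction to annuli used below is that of \cite{Yu}; compare \cite{OY2,Zhang}.

\begin{cor}\label{hered}
If every coarse disjoint union contained in $X$ satisfies the coarse Baum-Connes conjecture, then $X$ satisfies the reduced controlled conjecture.
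\end{cor}

\begin{proof}
Let $Y_0$ and $Y_1$ be the unions, over even and odd $n$ respectively, of the annuli
\[\{x:n^3-n\le d(x,x_0)\le(n+1)^3+n+1\}.\]
They form a coarsely excisive cover, and $Y_0$, $Y_1$, $Y_0\cap Y_1$ are finite or coarse disjoint unions. By Theorems \ref{auto} and \ref{crit} and Remark \ref{corner}, these three spaces satisfy the coarse conjecture with coefficients in $l^\infty(\N,\K)$. By the coarse Mayer-Vietoris sequence, so does $X$. Apply Remark \ref{corner} and Theorem \ref{crit} again.
\end{proof}

\subsection{Fibred coarse embeddings and expanders}

From now on, $X$ has a fibred coarse embedding into Hilbert space. For a finitely supported measure $m$ on $X$ and $U\subseteq X$, put
\[\partial^m_r(U)=\sum_{x\in U,\ y\notin U,\ d(x,y)\le r}\min(m(x),m(y)).\]
The following is a variant of the notions of expansion studied in \cite{LSZ}.

\begin{definition}\label{me}
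The space $X$ \emph{contains a measured expander} if there are $r,c>0$ and finitely supported probability measures $m_n$ on $X$ such that $\max_xm_n(x)\to0$ and
\[\partial_r^{m_n}(U)\ge c\,m_n(U)\quad\text{whenever }m_n(U)\le\tfrac12.\]
\end{definition}

For example, a weak embedding of bounded degree expanders pushes their uniform measures forward to such a sequence.

\begin{prop}\label{nec}
If $X$ contains a measured expander, then $\mu_X$ is not an isomorphism.
\end{prop}

\begin{proof}
On $l^2(\operatorname{supp}m_n)$, let $\Delta_n$ be the operator with quadratic form
\[\frac12\sum_{d(x,y)\le r}\min(m_n(x),m_n(y))\,\Big|\frac{\xi(x)}{\sqrt{m_n(x)}}-\frac{\xi(y)}{\sqrt{m_n(y)}}\Big|^2.\]
It has propagation at most $r$ and norm at most $2V_r$. By Cheeger's inequality for weighted graphs, its kernel is spanned by $\sqrt{m_n}$ and its other eigenvalues are at least $c^2/(2V_r)$. So the projections onto the vectors $\sqrt{m_n}$ can be approximated, uniformly in $n$, by operators of uniformly bounded propagation.

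After passing to a subsequence, there are disjoint finite sets $S_n$ with $m_n(S_n)\ge\frac12$. Compress the $n$-th projection to $S_n$ and divide by $m_n(S_n)$. This gives rank one projections $p_n$ with disjoint supports and with the same approximation property, whose entries tend to $0$. Hence $(k_n)\mapsto\sum p_n\otimes k_n$ is a homomorphism from $\prod_\N\K$ to the ghost ideal
\[I_X=\ker\big(C^*(X)\to l^\infty(X,\K)^\partial\rtimes_rG\big).\]

Suppose that $\mu_X$ is bijective. By (C3) and the five lemma, the inclusion of the compact operators in $I_X$ is an isomorphism in $K$-theory. We obtain a homomorphism
\[\Z^\N=K_0\big(\textstyle\prod_\N\K\big)\to K_0(I_X)=\Z\]
which sends every unit vector to $1$. This contradicts Specker's theorem \cite{Sp}, by which a homomorphism $\Z^\N\to\Z$ vanishes on all but finitely many unit vectors.
\end{proof}

For the converse we have to show that $K_*(\Gh(X))$ vanishes. We localize classes by a Bott element, following the method of \cite{Yu}. The next two lemmas supply the map used in place of a coarse embedding.

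\begin{lem}\label{var}
Suppose that $X$ contains no measured expander. For every $R>0$ there is an integer $M$ with the following property. For every finitely supported probability measure $m$ with $\max m\le1/M$, some $1$-Lipschitz function $g:X\to[0,10R]$ has variance at least $4R^2$ under $m$.
\end{lem}

\begin{proof}
Put $r=10R$ and $c=\frac1{20}$. By hypothesis there is $a>0$ such that every finitely supported probability measure $m'$ with $\max m'\le a$ admits a set $U'$ with $m'(U')\le\frac12$ and $\partial_r^{m'}(U')<c\,m'(U')$. Take $M\ge\frac4{3a}$.

Given $m$, choose $U\subseteq\operatorname{supp}m$ maximal subject to $m(U)\le\frac34$ and $\partial_r^m(U)\le c\,m(U)$. If $m(U)<\frac14$, the normalized restriction of $m$ to the complement of $U$ has atoms at most $a$. It yields a nonempty set $U'\subseteq\operatorname{supp}m\setminus U$ as above, and $U\cup U'$ contradicts maximality. So $\frac14\le m(U)\le\frac34$.

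Delete the lighter point of each pair contributing to $\partial_r^m(U)$. This removes mass at most $\frac1{20}$. It leaves sets $U_1\subseteq U$ and $U_2\subseteq\operatorname{supp}m\setminus U$, each of mass at least $\frac15$, at distance more than $r$. The variance of $g=\min(d(\cdot,U_1),r)$ is at least $m(U_1)m(U_2)r^2\ge4R^2$.
\end{proof}

\begin{lem}\label{map}
Let $X$, $R$ and $M$ be as in Lemma \ref{var}. For every finite $S\subseteq X$ there are an even integer $N>0$ and a continuous map $u:S\times\R^N\to\R^N$ such that, for all $t$:
\begin{itemize}
\item $u(\cdot,t)$ is $1$-Lipschitz and bounded by $10R$;
\item fewer than $M$ points $x\in S$ satisfy $|u(x,t)-t|\le R$.
\end{itemize}
\end{lem}

\begin{proof}
If $|S|<M$, take $u=0$. Otherwise let $\Omega\subseteq\R^S$ be the compact convex set of probability measures with $\max m\le1/M$. By compactness there are functions $g_1,\dots,g_k$ as in Lemma \ref{var}, and a continuous partition of unity $(\phi_j)$ on $\Omega$, such that $g_j$ has variance at least $3R^2$ under $m$ whenever $\phi_j(m)\ne0$. Put
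\[f_m(x)=\big(\phi_j(m)^{1/2}g_j(x)\big)_j\in\R^k.\]
Then $f_m$ is $1$-Lipschitz and bounded by $10R$, and $\sum_xm(x)|f_m(x)-s|^2\ge3R^2$ for every $s\in\R^k$.

We now use the projected gradient algorithm of M. Zinkevich \cite{Z}. Fix $m_1\in\Omega$ and an even integer $l$. Given $t=(t_1,\dots,t_l)\in(\R^k)^l$, let $s_i$ be the point of the closed ball of radius $10R$ nearest to $\sqrt l\,t_i$. Define recursively
\[h_i(x)=|f_{m_i}(x)-s_i|^2,\qquad m_{i+1}=\operatorname{pr}_\Omega(m_i-l^{-1/2}h_i),\]
where $\operatorname{pr}_\Omega$ is the Euclidean nearest point projection. These depend continuously on $t$. For $m\in\Omega$,
\[\|m_{i+1}-m\|^2\le\|m_i-m\|^2-2l^{-1/2}\langle h_i,m_i-m\rangle+l^{-1}|S|(20R)^4.\]
Sum over $i$, using $\|m_1-m\|^2\le2$ and $\langle h_i,m_i\rangle\ge3R^2$. For $l$ large, independently of $t$ and $m$, we get
\begin{equation}\label{regret}
\frac1l\sum_i\langle h_i,m\rangle\ge3R^2-\frac{2+|S|(20R)^4}{2\sqrt l}\ge2R^2.
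\end{equation}
Put $N=kl$ and $u(x,t)=l^{-1/2}(f_{m_1}(x),\dots,f_{m_l}(x))$. The first property is clear. Also $|u(x,t)-t|^2\ge\frac1l\sum_ih_i(x)$. If $M$ points satisfied $|u(x,t)-t|\le R$, the uniform measure on them would contradict \eqref{regret}.
\end{proof}

\begin{prop}\label{suf}
If $X$ contains no measured expander, then $K_*(\Gh(X,B))=0$ for every $B$.
\end{prop}

\begin{proof}
\emph{Step 1: Bott maps are injective on the obstruction.} For a sequence $\bB$ of separable $C^*$-algebras, write $B\otimes\bB=(B\otimes_{\max}B_n)$ and put
\[\Phi_*(\bB)=\operatorname{coker}\Big(K_*(C(B\otimes\bB)\rtimes_{\max}G)\to K_*(L(B\otimes\bB))\Big).\]
By \eqref{L}, we have to show that $\Phi_*(\C)=0$.

By (C3), the source and the target of this map are the two sides of \eqref{ident}. So they are stable, and invariant under arbitrary sequences of homotopies. They are split exact, because $C(\cdot)\rtimes_{\max}G$ and $L(\cdot)$ preserve split extensions. Hence $\Phi_*$ has these three properties. Sequences of $C^*$-algebras are $C^*$-algebras over the discrete space $\N$. By the universal property of Kasparov theory over a space \cite{MN}, $\Phi_*$ therefore factors through the category with morphism groups $\prod_nKK(B_n,B_n')$.

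For $N$ even, take anticommuting self-adjoint unitaries $c_0,\dots,c_N$ in $M_{2^{N/2}}$. For $v\in\R^N$, put
\[e(v)=\tfrac12\Big(1+\cos(\pi|v|)\,c_0+\sin(\pi|v|)\sum_{j\ge1}\tfrac{v_j}{|v|}c_j\Big)\quad(|v|\le1),\]
and $e(v)=e_\infty=\frac12(1-c_0)$ for $|v|\ge1$. This projection is a $2$-Lipschitz function of $v$, whatever $N$ is. The class $[e]-[e_\infty]$ is a Bott generator for $S^N=\R^N\cup\{\infty\}$, so it has a left inverse in $KK$-theory. Consequently, for any positive even integers $N_n$ and $B_n=C(S^{N_n})\otimes M_{2^{N_n/2}}$, the Bott classes induce an injective map
\[\beta:\Phi_*(\C)\to\Phi_*(\bB).\]

\emph{Step 2: localization.} Represent a class $z\in\Phi_1(\C)$ by a $\frac1{10}$-unitary matrix $w=1+a$. We may assume that $a=(a_n)$ has propagation at most $r$, and that each $a_n$ is supported in $S_n\times S_n$ for a finite set $S_n$. Choose $R>20\,rV_r\|a\|$. Let $M$, $N_n$ and $u_n$ be given by Lemma \ref{map} for the sets $S_n$, and let $\bB$ be as above.

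For $s\in[0,1]$, let $e_s$ be the sequence of diagonal projections whose $n$-th term has, at $x\in S_n$, the entry
\[t\mapsto e\big((t-su_n(x,t))/R\big)\quad\in B_n.\]
We have $\|e_s-e_{s'}\|\le20|s-s'|$. The entries of $e_s$ at $x$ and $y$ differ by at most $2d(x,y)/R$, so the Schur test gives
\[\|[e_s,a\otimes1]\|\le2rV_r\|a\|/R<\tfrac1{10}.\]
Put $w_s=1+e_s(a\otimes1)e_s$. Then
\[w_s^*w_s-1=e_s(w^*w-1)e_s-e_sw^*(1-e_s)we_s\]
has norm less than $\frac1{10}+\frac1{100}$, and likewise for $w_sw_s^*-1$. So $(w_s)$ is a norm continuous path of invertibles over the unitization of $L(B\otimes\bB)$.

The projection $e_0$ does not depend on $x$, and it is a rescaled Bott projection. With $w_\infty=1+a\otimes e_\infty$, we conclude that $\beta(z)$ is represented by $w_1w_\infty^{-1}$. For fixed $n$ and $t$, the $(x,y)$ entry of $w_1-w_\infty$ vanishes unless $d(x,y)\le r$ and one of $x,y$ satisfies $|u_n(\cdot,t)-t|\le R$. So this matrix is supported on a set of at most $MV_r$ points of $X$.

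\emph{Step 3: localized classes lift.} Let $P_0\subseteq C(B\otimes\bB)$ consist of the elements $b$ such that
\[\sup_{n,t}|\{x:b_n(x)(t)\ne0\}|<\infty.\]
Its closure $P$ is a $G$-invariant ideal, and by Step 2 the matrix $w_1w_\infty^{-1}-1$ has entries in $P\rtimes_rG$. We claim that $P\rtimes_{\max}G=P\rtimes_rG$.

It suffices to compare the norms of an element $T$ of some propagation $\rho$ such that each $T_n(t)$ is supported on at most $M'$ points, since these elements are dense. A nonzero entry of $(T^*T)^k$ requires a chain of steps of length at most $\rho$ inside such a support. So all these powers have propagation at most $M'\rho$. The two norms are equivalent at any fixed propagation. Thus $\|T\|_{\max}^{2k}\le c\|T\|_r^{2k}$ with $c$ independent of $k$, which proves the claim.

The class of $w_1w_\infty^{-1}$ therefore comes from $K_1(C(B\otimes\bB)\rtimes_{\max}G)$. So $\beta(z)=0$, and $z=0$ by Step 1.

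A class in $\Phi_0(\C)$ is represented, by Bott periodicity, by a based loop of elements $w$ as in Step 2. After piecewise linear approximation, the same $r$, $R$ and $S_n$ serve for the whole loop. Steps 2 and 3 then apply pointwise in the loop parameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For a coarse disjoint union, (iv) and (v) are equivalent by Corollary \ref{criterion}(c) and Theorem \ref{auto}.

Condition (i) and the existence of a fibred coarse embedding pass to subspaces. So (i) implies (ii), by Proposition \ref{suf} and Corollary \ref{criterion}(c). If (ii) holds, every coarse disjoint union contained in $X$ satisfies (iv), and Corollary \ref{hered} gives (iii). By Theorem \ref{crit}, (iii) implies (iv), since $A\otimes\K$ is a direct summand of $l^\infty(\N,A\otimes\K)$. Finally, (iv) implies (i) by Proposition \ref{nec}.
\end{proof}

\begin{Expl}\label{box}
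Let $\Gamma$ be a free subgroup of finite index in $SL(2,\Z)$, with a free generating set. Let $\Gamma_n$ be the kernel of reduction modulo $3^n$ on $\Gamma$. The Cayley graphs of the groups $\Gamma/\Gamma_n$ are expanders, by Selberg's theorem \cite{Lub}. Their girth tends to infinity, so their coarse disjoint union has a fibred coarse embedding \cite{CWY}. By Theorem \ref{B}, it fails the maximal controlled conjecture, for every rescaling.
\end{Expl}

\begin{rk}
The argument of \cite[\S5.2]{D} deduces the controlled conjecture with coefficients in $c_0(X,\K)$ from properness. By Theorem \ref{crit}, what is needed is the reduced conjecture with coefficients in $l^\infty(\N,c_0(X,\K))$, and this algebra is not proper. In Example \ref{box}, the groupoid $G(X)$ satisfies the maximal conjecture with all coefficients. So $\Pi_{\max}(\bA)$ cannot be replaced by $\tilde A\rtimes_{\max}G$ in Theorem \ref{crit}.
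\end{rk}

\subsection{Combable spaces}

Recall that $X$ is \emph{combable} if there are maps $h_j:X\to X$, $j\ge0$, such that:
\begin{itemize}
\item $h_0$ is constant, with value $x_0$, and for each $x$ we have $h_j(x)=x$ for large $j$;
\item for every $r$ there is $r'\ge r$ with $d(h_j(x),h_k(y))\le r'$ whenever $d(x,y)\le r$ and $|j-k|\le1$.
\end{itemize}

\begin{thm}\label{comb}
A combable space with a fibred coarse embedding into Hilbert space satisfies the maximal controlled conjecture, with coefficients in any $C^*$-algebra $B$ and with rescaling $1$.
\end{thm}

\begin{proof}
After a small perturbation, a class of $K_*^{\eps,r}(\K(l^2X)\otimes B)$ is supported on a finite set $S$. Choose $k$ such that $h_k$ is the identity on $S$. Define isometries from $l^2(S)$ to $l^2(X)\otimes l^2((S\times\N)\sqcup\{*\})$ by
\[W_j\delta_x=\delta_{h_j(x)}\otimes\delta_{(x,j)}\quad(0\le j\le k),\qquad W_{k+1}\delta_x=\delta_x\otimes\delta_*.\]
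Their ranges are orthogonal. Conjugation by the isometries $\cos\theta\,W_j+\sin\theta\,W_{j+1}$ gives a path of homomorphisms, all of which take propagation $r$ to propagation at most $r'$. At one end is the stabilization map. At the other end is a homomorphism whose range is supported at $x_0$.

So every class is, at scale $(\eps,r')$, equal to a class supported at $x_0$, and $r'$ does not depend on the class. By Proposition \ref{limit}, the map $K_*(J)\to K_*(L)$ is onto for the constant sequence $B$. This map factors through $K_*(C\rtimes_{\max}G)$, so $\kappa_*=0$ by \eqref{L}. Apply Corollary \ref{criterion}(c) and Theorem \ref{crit}.
\end{proof}

Our last example is a profinite analogue of the warped cones for which C. Kitsios, T. Schick and F. Vigolo disproved the coarse Baum-Connes conjecture \cite{KSV}.

\begin{Expl}\label{tel}
Keep $\Gamma$ and $\Gamma_n$ from Example \ref{box}. Let $\mathcal T$ be the tree on $\bigsqcup_{n\ge0}\Gamma/\Gamma_n$ in which each coset is joined to its image at the previous level. Let $X$ be the graph obtained by adding the edges $\{v,sv\}$, for $s$ a generator. It is connected, and it has bounded degree because $[\Gamma_n:\Gamma_{n+1}]\le27$.

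The uniform measures on the levels form a measured expander. The map $h_j$ which fixes the levels $\le j$, and sends every other vertex to its ancestor at level $j$, is $1$-Lipschitz. Since $d(h_j(v),h_{j+1}(v))\le1$, the space $X$ is combable.

We construct a fibred coarse embedding by the covering method of \cite{CWY}. Give $\Gamma$ the edges $\{g,sg\}$, and let $Y=\Gamma\times\mathcal T$ with the sum metric. The map $(g,v)\mapsto gv$ identifies $X$ with the quotient of $Y$ by the free isometric action $\gamma(g,v)=(g\gamma^{-1},\gamma v)$. An element $\gamma\neq1$ moves $(g,v)$ by
\[|g\gamma g^{-1}|+d_{\mathcal T}(v,\gamma v).\]
Given $r$, choose $j$ such that $\Gamma_j$ has no nontrivial element of length at most $r$. If $\gamma\in\Gamma_j$, the first term exceeds $r$, by normality. If $\gamma\notin\Gamma_j$ and $v$ has level $n\ge j$, then $v$ and $\gamma v$ have different ancestors at level $j$, so the second term exceeds $2(n-j)$. Hence, outside a large enough finite set, subsets of $X$ of a given diameter lift isometrically to $Y$, uniquely up to $\Gamma$.

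As $Y$ is a product of two trees, it has a map $\varphi$ to a Hilbert space $\mathcal H$ which satisfies $\|\varphi(y)-\varphi(y')\|^2=d(y,y')$ and is equivariant for an affine isometric action. The bundle $Y\times_\Gamma\mathcal H$, with the section defined by $\varphi$ and the trivializations defined by the lifts, is a fibred coarse embedding of $X$.

By Theorem \ref{comb}, $X$ satisfies the maximal controlled conjecture. By Theorem \ref{B}, $\mu_X$ is not an isomorphism, and some subspace of $X$ fails the maximal controlled conjecture.
\end{Expl}

\end{document}
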